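# Joint secrecy is free in secret key generation with one communicator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Cuff and Verdú found the rate region for key generation when a communicator sends a separate public message to each of $m$ receivers and the key is hidden from each message individually. They asked whether the region changes if the key must be hidden from all the messages together. We prove that it does not, for every memoryless source, even if the key must be exactly uniform and exactly independent of the messages. When the communicator's alphabet is finite, every individually secure scheme of blocklength $n$ can be made perfectly jointly secure at a cost of $O(\log n)$ bits. In that case we also prove an exponential strong converse for the whole region. For general one-shot sources, we show that joint secrecy is not free.

## 1. Model and results

### 1.1 The model

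Logarithms are natural, $\|\cdot\|\in[0,1]$ denotes total variation distance, and alphabets are standard Borel. Unless stated otherwise, $(\mathbf Z,\mathbf X_1,\dots,\mathbf X_m)$ consists of $n$ i.i.d. copies of $(Z,X_1,\dots,X_m)$. We write $Q,Q_l$ for the laws of $\mathbf Z,\mathbf X_l$, and $Q_Z,Q_{X_l}$ for the single-letter laws.

In a *scheme of sizes* $(M;M_1,\dots,M_m)$, the communicator uses $\mathbf Z$ and private randomness to produce a key $K\in[M]$ and messages $W_l\in[M_l]$. Receiver $l$ outputs $K_l=g_l(\mathbf X_l,W_l)$. With $W=(W_1,\dots,W_m)$, put
$$
\varepsilon=\mathbb P[\exists l:K_l\ne K],\qquad
\delta_l=\|P_{KW_l}-\mathrm{unif}\times P_{W_l}\|,\qquad
\delta=\|P_{KW}-\mathrm{unif}\times P_W\|,
$$
$$
\Delta=\varepsilon+\min\Big\{\delta,\sum_l\delta_l\Big\}.
$$
Randomized decoders are covered too, since their randomness can be fixed without increasing these quantities. A scheme is **perfect** if $\delta=0$.

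A sequence of schemes *achieves* $(R,R_1,\dots,R_m)$ if $\varepsilon\to0$, $\liminf\frac1n\log M\ge R$, and $\limsup\frac1n\log M_l\le R_l$ for all $l$.

*Auxiliaries* are random variables satisfying $(U,S_1,\dots,S_m)-Z-(X_1,\dots,X_m)$. For these we write
$$
a=I(U;Z),\qquad b_l=I(US_l;Z),\qquad c_l=I(US_l;X_l).
$$
Let $\mathcal R\subset\mathbb R^{m+1}$ be the closure of the set of tuples such that, for some finite-valued auxiliaries,
$$
R\le\min\{a,c_1,\dots,c_m\},\qquad R_l\ge b_l-c_l=I(US_l;Z|X_l)\quad\text{for all }l. \tag{1}
$$
By quantization, general auxiliaries give the same closure.

### 1.2 Previous results

The main theorem of Liu, Cuff and Verdú [1] is that $\mathcal R$ is the achievable region under *individual* secrecy, meaning $\log M-H(K|W_l)\to0$ for each $l$. In their Discussion they pose the problem of whether *joint* secrecy changes the region.

They note that it does not when communication is unlimited (see [2]), or for some sources that admit structured codes. For general sources they give an inner bound, obtained by replacing $S_l$ in (1) with $(S_1,\dots,S_l)$. I know of no better general result. Work on compound sources and secret sharing, such as [3], uses a single broadcast message and does not treat separate link rates.

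Liu, Courtade, Cuff and Verdú [4] proved strong converses for common randomness generation with one communicator. They also proved one for key generation when $Z=(X_1,\dots,X_m)$, by a reduction specific to that case. Tyagi and Watanabe [5] proved the strong converse for rate-limited key agreement between two terminals. These results do not cover the general region (1).

### 1.3 New results

**Theorem 1 (joint secrecy is free).** For every memoryless source and every $m$, each point of $\mathcal R$ is achieved by perfect schemes. At interior points, $\varepsilon$ can be made to decay exponentially. No point outside $\mathcal R$ is achievable, even if one asks only that $\log M-H(K|W_l)=o(n)$ for each $l$.

The direct part solves the problem of [1]. The converse is essentially that of [1], where it is sketched; we include a proof.

The equivalence of the two secrecy notions holds far beyond first order. Call a source *exchangeable* if its joint law is invariant under permutations of the $n$ time indices. For a finite alphabet $\mathcal Z$, let $T\le(n+1)^{|\mathcal Z|-1}$ be the number of types of $\mathbf Z$ that have positive probability.

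**Theorem 2 (upgrading any scheme).** Let the source be exchangeable with $\mathcal Z$ finite, and let $0<\xi<1$. For every scheme of sizes $(M;M_1,\dots,M_m)$ there is a perfect scheme with
$$
M'\ge\frac{\xi^2}{2m^2T}\,M,\qquad M_l'\le\frac{8m^2T^2}{\xi^5}\,M_l,\qquad \varepsilon'\le\Delta+4\xi .
$$

With $\xi=1/n$, the loss in key length and the increase in each message length are at most $(2|\mathcal Z|+3)\log(n+1)+\log(8m^2)$. So the criteria $\varepsilon+\sum_l\delta_l$, $\varepsilon+\delta$, and $\varepsilon$ subject to $\delta=0$ have the same second-order rate regions.

**Theorem 3 (finite blocklength and strong converse).** Let the source be memoryless with $\mathcal Z$ finite, and put $\alpha=1/\min_{z:Q_Z(z)>0}Q_Z(z)$. There is a constant $C=C(\alpha,m)$ such that the following hold for all $n$ and $1\le t\le n$.

(a) For each $(R,R_1,\dots,R_m)\in\mathcal R$ there is a perfect scheme with
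$$\log M\ge nR-C\sqrt{nt},\qquad \log M_l\le nR_l+C\sqrt{nt},\qquad\varepsilon\le e^{-t}.$$

(b) Every scheme with $\Delta\le1-e^{-t}$ satisfies
$$\tfrac1n\big(\log M-C\sqrt{nt},\ \log M_1+C\sqrt{nt},\ \dots,\ \log M_m+C\sqrt{nt}\big)\in\mathcal R .$$

In particular, at rates bounded away from $\mathcal R$, both $\varepsilon+\delta$ and $\varepsilon+\sum_l\delta_l$ are at least $1-e^{-\Omega(n)}$. The receivers' alphabets are arbitrary in Theorems 2 and 3.

**Theorem 4 (one-shot separation).** Fix an integer $d\ge4$ and let $m=2d+1$. For all large $M$ there is a source, with $Z$ uniform on $M^d$ points, such that at $n=1$:

(i) some scheme of sizes $(M;M,\dots,M)$ has $\varepsilon=\delta_1=\dots=\delta_m=0$;

(ii) no scheme with key size at least $\sqrt M$ and all message sizes at most $M^{d-2}$ has $\varepsilon+\delta\le1/2$.

Here $T=M^d$. So the $O(\log T)$ overhead in Theorem 2 cannot in general be replaced by $o(\log T)$.

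### 1.4 The gain over the earlier inner bound

Let $X_1,\dots,X_m$ be finite-valued and conditionally i.i.d. given a hidden variable $Y$, and let $Z=(X_1,\dots,X_m)$. Put $h=H(X_1)$, and suppose $h_0=H(X_1|Y)>0$.

In the joint-secrecy inner bound of [1], $H(X_j|US_1\cdots S_l)\le h-R$ for $j\le l$. Hence
$$R_l\ge I(US_1\cdots S_l;X_1\cdots X_{l-1}|X_l)\ge(l-1)(h_0-h+R).$$
Summing gives $\sum_lR_l\ge\binom m2(h_0-h+R)$. This inequality survives reordering the receivers, time sharing and closure.

At $R=h$, that bound therefore needs total rate at least $\binom m2h_0$. Theorem 1, with $U=X_1$ and $S_l=X_l$, needs only $(m-1)H(X_1|X_2)$. The total rate drops from quadratic to linear in $m$.

### 1.5 Method and credit

The codebooks in [1] are drawn independently for different keys, so the dependence among the messages may reveal the key. We instead use one *template* for all keys, and let the key select a permutation that maps the template to the observed source. The messages depend only on the template and on bits independent of the key.

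Building codes from random permutations goes back to Ahlswede and Dueck [6]. We also use the nested index bits of [1], the second-moment proof of soft covering [7], and a coupling that trades secrecy error for decoding error, as in [8]. The strong converse follows the change-of-measure approach of [5].

## 2. The shuffling lemma and Theorem 2

**Lemma 5.** Consider any scheme, any $\lambda>0$, and functions $\beta_l(k,w)\ge0$ with $\sum_k\beta_l(k,w)\le1$. The event
$$G=\{K_l=K\text{ and }\beta_l(K,W_l)\le\lambda/M\text{ for all }l\}$$
has probability at least $1-\Delta-m/\lambda$.

*Proof.* If $K$ were uniform and independent of $W$, each event $\{\beta_l(K,W_l)>\lambda/M\}$ would have probability at most $1/\lambda$, by Markov's inequality. Passing to the true law costs at most $\delta$ for their union, or $\delta_l$ for each separately. Now add $\varepsilon$. ∎

**Lemma 6 (shuffling).** Let the source be exchangeable with $\mathcal Z$ finite. Let a finite-valued $\Theta$ and $B=(B_1,\dots,B_m)\in\prod_l[L_l]$ be generated from $\mathbf Z$ and private randomness. Let $D_l(\theta,j)$ be measurable sets with $Q_l(D_l(\theta,j))\le q_l$. Put $\rho(\theta,\mathbf z)=P(\theta|\mathbf z)/P(\theta)$, fix $\Gamma>0$, and let
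$$
\varepsilon_0=\mathbb P[\exists l:\mathbf X_l\notin D_l(\Theta,B_l)]+\mathbb P[\rho(\Theta,\mathbf Z)>\Gamma].
$$
For any powers of two with $1\le M\le J_l\le J$ for all $l$, there is a perfect scheme with key size $M$ and
$$
M_l\le 2TL_l\frac J{J_l},\qquad \varepsilon\le\varepsilon_0+\sqrt{\Gamma/J}+T\sum_lJ_lq_l .
$$

*Proof.* Write $\mathbf X=(\mathbf X_1,\dots,\mathbf X_m)$.

**Step 1: the template.** To each $\theta$ associate the law of the type of $\mathbf Z$ and the value of $\varepsilon_0$, both computed conditionally on $\Theta=\theta$. These pairs lie in an affine space of dimension $T$. By Carathéodory's theorem, their average under $P_\Theta$ is also their average under a law $p$ supported on at most $T+1\le2T$ points.

Draw $\Theta^*\sim p$. Then draw $(B^*,\mathbf Z^*,\mathbf X^*)$ from the conditional law of $(B,\mathbf Z,\mathbf X)$ given $\Theta=\Theta^*$. Call the resulting tuple the template. The types of $\mathbf Z^*$ and $\mathbf Z$ have the same law, and $\varepsilon_0=\varepsilon_1+\varepsilon_2$, where
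$$\varepsilon_1=\mathbb P[\exists l:\mathbf X_l^*\notin D_l(\Theta^*,B_l^*)],\qquad\varepsilon_2=\mathbb P[\rho(\Theta^*,\mathbf Z^*)>\Gamma].$$
Exchangeability gives two facts.

- **(F1)** For a fixed permutation $\pi$, the law of $\pi\mathbf X^*$ given $(\Theta^*,B^*,\mathbf Z^*)$ is the law of $\mathbf X$ given $\mathbf Z=\pi\mathbf Z^*$.
- **(F2)** For an independent uniform permutation $\pi$, we have $\pi\mathbf Z^*\sim Q$.

**Step 2: an ideal experiment.** Let $V$ be a uniform string of $\log_2J$ bits. For each such string $v$, draw a uniform permutation $\pi_v$. All of these are independent of each other and of the template. Let the communicator observe $\pi_V\mathbf Z^*$ and receiver $l$ observe $\pi_V\mathbf X_l^*$. Define
$$
K=\text{the first }\log_2M\text{ bits of }V,\qquad
W_l=\big(\Theta^*,\ B_l^*,\ \text{the last }\log_2(J/J_l)\text{ bits of }V\big).
$$
Since $M\le J_l$, no message contains a key bit. Thus $K$ is uniform and independent of $W$, whatever the permutations are. The message sizes are as claimed.

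Receiver $l$, observing $\mathbf x$, scans the $J_l$ strings $v$ consistent with $W_l$. It outputs the key bits of the first one for which $\pi_v^{-1}\mathbf x\in D_l(\Theta^*,B_l^*)$, and an arbitrary key if there is none. Except with probability $\varepsilon_1$, the true string $V$ passes every receiver's test.

Condition on $V$ and take $v\ne V$. Then $\pi_v^{-1}\pi_V$ is uniform and independent of the template. Condition also on $(\Theta^*,B^*,\mathbf Z^*)$, with $\mathbf Z^*$ of type $\tau$. By (F1), $\pi_v^{-1}\pi_V\mathbf X_l^*$ has the law of $\mathbf X_l$ given that $\mathbf Z$ has type $\tau$. This law is at most $Q_l/Q(\tau)$, where $Q(\tau)$ is the probability of the type. So $v$ passes with probability at most
$$\sum_\tau Q(\tau)\frac{q_l}{Q(\tau)}=Tq_l.$$
Averaged over the permutations, the ideal error probability is therefore at most
$$\varepsilon_1+T\sum_lJ_lq_l. \tag{2}$$

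**Step 3: covering.** Let $\nu$ be the law of $\pi_V\mathbf Z^*$ given the permutations. On the support of $Q$, define
$$
\varphi(\mathbf z)=\sum_\theta p(\theta)\rho(\theta,\mathbf z)\mathbf 1\{\rho(\theta,\mathbf z)\le\Gamma\},\qquad
\hat\varphi(\mathbf z)=\frac1J\sum_v\varphi(\pi_v^{-1}\mathbf z),\qquad\bar\varphi=\mathbb E\hat\varphi .
$$
Then $0\le\varphi\le\Gamma$, $\nu\ge\hat\varphi Q$, and $\sum_{\mathbf z}\bar\varphi(\mathbf z)Q(\mathbf z)=1-\varepsilon_2$. By (F2), $\mathbb E\nu=Q$, so $\bar\varphi\le1$. Independence of the permutations gives $\operatorname{Var}\hat\varphi(\mathbf z)\le\Gamma\bar\varphi(\mathbf z)/J\le\Gamma/J$. Hence
$$
\mathbb E\|Q-\nu\|\le\sum_{\mathbf z}Q(\mathbf z)\,\mathbb E(1-\hat\varphi(\mathbf z))^+
\le\varepsilon_2+\sum_{\mathbf z}Q(\mathbf z)\,\mathbb E|\hat\varphi(\mathbf z)-\bar\varphi(\mathbf z)|
\le\varepsilon_2+\sqrt{\Gamma/J}. \tag{3}
$$

**Step 4: the real scheme.** Fix permutations for which the ideal error probability plus $\|Q-\nu\|$ is at most the sum of the bounds (2) and (3). Couple $\mathbf Z\sim Q$ with $(V,\Theta^*,B^*,\mathbf Z^*)$ so that $\mathbb P[\mathbf Z\ne\pi_V\mathbf Z^*]=\|Q-\nu\|$.

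The real encoder samples $(V,\Theta^*,B^*,\mathbf Z^*)$ from its conditional law given $\mathbf Z$, and forms $K$ and $W$ as in Step 2. The law of $(K,W)$ is exactly the ideal one, so the scheme is perfect.

By (F1), the real and ideal receiver observations arise from $\mathbf Z$ and $\pi_V\mathbf Z^*$ through the same channel. They can thus be coupled to agree whenever $\mathbf Z=\pi_V\mathbf Z^*$. So the real error probability exceeds the ideal one by at most $\|Q-\nu\|$. ∎

**Proof of Theorem 2.** If $\xi^2M<m^2T$, use the trivial scheme with all sizes equal to $1$.

Otherwise take $\Theta=K$, $B_l=W_l$, $q_l=m/(\xi M)$ and $\Gamma=M/\xi$. Let $\beta_l(k,w)$ be the $Q_l$-measure of $\{\mathbf x:g_l(\mathbf x,w)=k\}$. Let $D_l(k,w)$ be this set if $\beta_l(k,w)\le q_l$, and the empty set otherwise.

By Lemma 5 with $\lambda=m/\xi$, the first term of $\varepsilon_0$ is at most $\Delta+\xi$. Since $\rho(k,\mathbf z)\le1/P_K(k)$, the second is at most $\mathbb P[P_K(K)<\xi/M]\le\xi$.

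Choose powers of two with
$$
\frac M{\xi^3}\le J<\frac{2M}{\xi^3},\qquad \frac{\xi^2M}{2m^2T}<M'=J_1=\dots=J_m\le\frac{\xi^2M}{m^2T}.
$$
Then $\sqrt{\Gamma/J}\le\xi$, $T\sum_lJ_lq_l\le\xi$, and $2TJ/J_l\le8m^2T^2/\xi^5$. Apply Lemma 6 with key size $M'$. ∎

## 3. Achievability

**Lemma 7.** Let $\alpha\ge1$, and let $h$ be a random variable with $h\le\log\alpha$ and $\mathbb Ee^{-h}\le1$. Then
$$\log\mathbb Ee^{sh}\le s\,\mathbb Eh+8\alpha s^2\qquad\text{for }|s|\le1/2.$$

*Proof.* Taylor's theorem and $h^2\le8e^{|h|/2}$ give
$$e^{sh}\le1+sh+\tfrac12s^2h^2e^{|h|/2}\le1+sh+4s^2e^{|h|}.$$
Also $\mathbb Ee^{|h|}\le\alpha+1\le2\alpha$. Take expectations and use $\log(1+x)\le x$. ∎

In the setting of Theorem 3, every law on the support of $Z$ is at most $\alpha Q_Z$. Its image under the channel $\kappa_l=Q_{X_l|Z}$ is therefore at most $\alpha Q_{X_l}$. So whenever $A-Z-X_l$, Lemma 7 applies to the information densities $\imath(A;Z)$ and $\imath(A;X_l)$, where $\imath(A;Y)=\log(dP_{Y|A}/dP_Y)$. The constants do not depend on the alphabet of $A$.

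**Proof of Theorem 3(a).** After moving each rate by at most $1/n$, we may assume that (1) holds for finite auxiliaries. Let $\gamma=C_0\sqrt{nt}$, with $C_0$ chosen below. If $nR<2\gamma$, the trivial scheme suffices, so assume $nR\ge2\gamma$.

Under the i.i.d. law, the sums $\imath(\mathbf U;\mathbf Z)$, $\imath(\mathbf U\mathbf S_l;\mathbf Z)$ and $\imath(\mathbf U\mathbf S_l;\mathbf X_l)$ have means $na$, $nb_l$ and $nc_l$. By Lemma 7 with $s=\pm\frac12\sqrt{t/n}$, each deviates from its mean by more than $\gamma$ with probability at most
$$p_0=2e^{-(C_0/2-2\alpha)t}.$$

Put $f_l=\min\{a,c_l\}$ and
$$
G_l=\big\lceil e^{n(c_l-f_l)}\big\rceil,\qquad L_l=\big\lceil e^{n(b_l-a-c_l+f_l)+3\gamma}\big\rceil,\qquad H_l=e^{n(b_l-a)+2\gamma}.
$$
All exponents are nonnegative because $b_l\ge\max\{a,c_l\}$. Also $L_lG_l\ge e^\gamma H_l$.

Generate $\mathbf U$ from $\mathbf Z$ through $P_{U|Z}^n$. For each $l$, use fresh randomness to draw a list of $L_lG_l$ independent words from $P^n_{S_l|U}(\cdot|\mathbf U)$. Arrange the list in $L_l$ groups of size $G_l$. Let $\Theta$ consist of $\mathbf U$ and all the lists. Then $\rho(\Theta,\mathbf Z)=e^{\imath(\mathbf U;\mathbf Z)}$.

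Scan list $l$, accepting a word $\mathbf s$ with probability $(r(\mathbf s)/H_l)\mathbf 1\{r(\mathbf s)\le H_l\}$, where
$$r(\mathbf s)=\frac{P^n_{S_l|UZ}(\mathbf s|\mathbf U,\mathbf Z)}{P^n_{S_l|U}(\mathbf s|\mathbf U)}=e^{\imath(\mathbf U\mathbf s;\mathbf Z)-\imath(\mathbf U;\mathbf Z)}.$$
Let $B_l$ be the group of the first accepted word, or $1$ if there is none.

Given $\mathbf U$ and the sources, the trials are independent and each succeeds with probability at most $1/H_l$. Summing a geometric series, the first accepted word equals $\mathbf s$ with conditional probability at least
$$
\big(1-e^{-L_lG_l/H_l}\big)\,P^n_{S_l|UZ}(\mathbf s|\mathbf U,\mathbf Z)\,\mathbf 1\{r(\mathbf s)\le H_l\}. \tag{4}
$$
The first factor is at least $1-e^{-\gamma}$.

Let $D_l(\Theta,j)$ be the union, over the words $\mathbf s$ in group $j$, of the sets $\{\mathbf x:\imath(\mathbf U\mathbf s;\mathbf x)\ge nc_l-\gamma\}$. By Markov's inequality its $Q_l$-measure is at most
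$$G_le^{-nc_l+\gamma}\le q_l:=2e^{-nf_l+\gamma}.$$
By (4), $\mathbb P[\mathbf X_l\notin D_l(\Theta,B_l)]\le e^{-\gamma}+3p_0$. With $\Gamma=e^{na+\gamma}$, this gives $\varepsilon_0\le me^{-\gamma}+(3m+1)p_0$.

Round $e^{na+3\gamma}$ up to a power of two $J$. Round $e^{nf_l-2\gamma}$ and $e^{nR-2\gamma}$ down to powers of two $J_l$ and $M$. Since $R\le f_l\le a$, we have $M\le J_l\le J$. Lemma 6 gives a perfect scheme with
$$
\log M\ge nR-2\gamma-\log2,\qquad\log M_l\le n(b_l-c_l)+8\gamma+\log(16T),
$$
$$
\varepsilon\le(3m+1)p_0+(m+1+2mT)e^{-\gamma}.
$$
Finally, $\log T\le|\mathcal Z|\log(n+1)\le\alpha\sqrt n$ and $\sqrt{nt}\ge\max\{t,\sqrt n\}$. So a large enough $C_0=C_0(\alpha,m)$ gives $\varepsilon\le e^{-t}$ and the stated sizes. ∎

**Proof of the direct part of Theorem 1.** An interior point of $\mathcal R$ satisfies (1) strictly for some finite auxiliaries. Approximate the map $z\mapsto P_{US_1\cdots S_m|Z=z}$ uniformly by a map with finitely many values, and let $Z'$ be its value at $Z$. The new auxiliaries depend on $Z$ only through $Z'$.

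Each of $H(U)$, $H(U|Z)$, $H(US_l)$, $H(US_l|Z)$ and $H(US_l|X_l)$ is an average of entropies of laws on a fixed finite set. Those laws change by a uniformly small amount. So for a fine enough approximation, (1) holds for the source $(Z',X_1,\dots,X_m)$, still strictly.

Apply Theorem 3(a) to this source, at slightly better rates and with $t=\eta n$ for a small $\eta>0$. This achieves the given point with $\varepsilon\le e^{-\eta n}$. Every point of $\mathcal R$ is a limit of interior points, so diagonalization handles the boundary. ∎

## 4. Converses

Consider any joint law of the key, messages and sources. Suppose $H(K|W_l)\ge nr$, and put $e_l=H(K|W_l,\mathbf X_l)$. Then
$$
nr\le I(KW_l;\mathbf X_l)+e_l, \tag{5}
$$
$$
\log M_l+e_l\ge I(KW_l;\mathbf Z)-I(KW_l;\mathbf X_l)+\big(nr-I(K;\mathbf Z)\big)^+. \tag{6}
$$
Inequality (5) follows from $H(K|W_l)=I(K;\mathbf X_l|W_l)+e_l$. For (6), the left side is at least
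$$H(KW_l|\mathbf X_l)=I(KW_l;\mathbf Z)-I(KW_l;\mathbf X_l)+H(KW_l|\mathbf Z),$$
and $H(KW_l|\mathbf Z)\ge H(K|\mathbf Z)\ge(nr-I(K;\mathbf Z))^+$.

The last term of (6) accounts for the encoder's private randomness. The next lemma absorbs it into $U$.

**Lemma 8.** Suppose that auxiliaries with all $b_l<\infty$, not necessarily finite-valued, satisfy
$$R\le c_l,\qquad R_l\ge b_l-c_l+(R-a)^+\qquad\text{for all }l.$$
Then $(R,R_1,\dots,R_m)\in\mathcal R$.

*Proof.* Mutual information converges along refining finite partitions that generate the $\sigma$-algebra, and $\mathcal R$ is closed. So we may assume that the auxiliaries are finite and that $R<c_1$. If $R\le a$, then (1) holds.

Suppose $R>a$. Since $R<c_1\le I(US_1;Z)$, some finite-valued function $Z'$ of $Z$ has $H(Z')\ge I(US_1;Z')\ge R$. Thus $H(Z'|U)\ge R-a$.

Using an independent coin, let $E$ equal $Z'$ with probability $p=(R-a)/H(Z'|U)$, and an erasure symbol otherwise. Put $U'=(U,E)$. Then $I(U';Z)=a+pH(Z'|U)=R$ and $I(U'S_l;X_l)\ge c_l\ge R$. Moreover,
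$$
I(U'S_l;Z|X_l)=b_l-c_l+pH(Z'|US_lX_l)\le b_l-c_l+R-a\le R_l .
$$
So (1) holds with $U'$ in place of $U$. ∎

**Proof of the converse in Theorem 1.** The case $R\le0$ is trivial. Fix $0<R'<R$ and reduce all keys modulo $\lceil e^{nR'}\rceil$. For large $n$, the image of the uniform law is at most twice the uniform law. By data processing, the reduction therefore increases $\log M-H(K|W_l)$ by at most $\log2$.

Now (5) and (6) hold with $r=R'-o(1)$, and $e_l=o(n)$ by Fano's inequality. Let $N$ be independent and uniform on $[n]$, and take
$$U=(K,Z^{N-1},N),\qquad S_l=W_l,\qquad Z=Z_N. \tag{7}$$
These are auxiliaries for the $N$th source letter. The chain rule gives $na=I(K;\mathbf Z)$ and $nb_l=I(KW_l;\mathbf Z)$. The Markov chain $X_l^{i-1}-(K,W_l,Z^{i-1})-X_{l,i}$ gives $nc_l\ge I(KW_l;\mathbf X_l)$.

By Lemma 8, $(R',R_1,\dots,R_m)$ is within $o(1)$ of $\mathcal R$. Let $n\to\infty$ and then $R'\to R$. ∎

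**Proof of Theorem 3(b).** Put $\sigma=\sqrt{t/n}\le1$. Constants in $O(\cdot)$ depend only on $\alpha$ and $m$.

**Step 1: conditioning.** Let $P$ be the true law. Apply Lemma 5 with $\beta_l=P_{K|W_l}$ and $\lambda=2me^t$. Then $P(G)\ge e^{-t}/2\ge e^{-2t}$. Let $\tilde P=P(\cdot|G)$, so that $D(\tilde P\|P)\le2t$. Tildes denote quantities computed under $\tilde P$.

We have $\tilde H(K|W_l,\mathbf X_l)=0$ and
$$
\tilde H(K|W_l)=\tilde{\mathbb E}\log\frac1{P(K|W_l)}-\tilde{\mathbb E}D(\tilde P_{K|W_l}\|P_{K|W_l})\ge\log\frac M\lambda-2t=:nr .
$$
So (5) and (6) hold under $\tilde P$, with $e_l=0$ and $r=\frac1n\log M-O(\sigma)$.

**Step 2: single-letter quantities.** Define $U$ and $S_l$ by (7) under $\tilde P$. Let $\mu$ and $\mu_l$ be the conditional laws of $Z_N$ given $U$ and given $(U,S_l)$, respectively. Set
$$
\bar a=\tilde{\mathbb E}D(\mu\|Q_Z),\qquad\bar b_l=\tilde{\mathbb E}D(\mu_l\|Q_Z),\qquad\bar c_l=\tilde{\mathbb E}D(\mu_l\kappa_l\|Q_{X_l}).
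$$
With $d_0=D(\tilde P_{\mathbf Z}\|Q)\in[0,2t]$, the chain rule gives
$$
n\bar a=\tilde I(K;\mathbf Z)+d_0,\qquad n\bar b_l=\tilde I(KW_l;\mathbf Z)+d_0. \tag{8}
$$

**Step 3: restoring the channel.** We claim that
$$\tilde I(KW_l;\mathbf X_l)\le n\bar c_l+O(n\sigma). \tag{9}$$
Fix $l$ and drop it from the notation, so that $X_i$ now denotes the $i$th letter of $\mathbf X_l$. Write $A=(K,W_l)$ and $P'=\tilde P_{A\mathbf Z}\,\kappa^n$. Under $P$, the law of $\mathbf X$ given $(A,\mathbf Z)$ is $\kappa^n$. Hence $D(\tilde P_{A\mathbf Z\mathbf X}\|P')\le2t$.

Let $\nu_i$ and $\nu_i'$ be the conditional laws of $X_i$ given $(A,Z^{i-1},X^{i-1})$ under $\tilde P$ and $P'$. Then $\nu_i'=\tilde P_{Z_i|AZ^{i-1}}\kappa$. Consequently $\nu_i'\le\alpha Q_X$ and $\sum_i\tilde{\mathbb E}D(\nu_i'\|Q_X)=n\bar c$. The chain rule over the pairs $(Z_i,X_i)$, followed by data processing, gives
$$\sum_i\tilde{\mathbb E}D(\nu_i\|\nu_i')\le2t.$$

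Let $h=\log(d\nu_i'/dQ_X)$ and $s=\sigma/2$. The Donsker–Varadhan inequality states that $s\,\mathbb E_{\nu_i}h\le D(\nu_i\|\nu_i')+\log\mathbb E_{\nu_i'}e^{sh}$. Combining it with Lemma 7, applied under $\nu_i'$, yields
$$
D(\nu_i\|Q_X)=D(\nu_i\|\nu_i')+\mathbb E_{\nu_i}h\le D(\nu_i'\|Q_X)+\Big(1+\frac1s\Big)D(\nu_i\|\nu_i')+8\alpha s .
$$
By the chain rule and convexity,
$$
\tilde I(A;\mathbf X)\le\tilde{\mathbb E}D(\tilde P_{\mathbf X|A}\|Q_X^n)\le\sum_i\tilde{\mathbb E}D(\nu_i\|Q_X)\le n\bar c+2t\Big(1+\frac2\sigma\Big)+4\alpha n\sigma .
$$
Since $t=n\sigma^2$, this proves (9).

**Step 4: restoring the source law.** Let $\bar P$ be the law of $Z_N$ under $\tilde P$. Then $D(\bar P\|Q_Z)\le d_0/n\le2\sigma^2$. Pinsker's inequality gives $\|\bar P-Q_Z\|\le\sigma$, so $\bar P\le(1+\alpha\sigma)Q_Z$. Hence
$$Q_Z=\frac{\bar P+\alpha\sigma P''}{1+\alpha\sigma}$$
for some probability law $P''$.

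With probability $1/(1+\alpha\sigma)$, draw $(U,S_1,\dots,S_m,Z)$ as in Step 2. Otherwise draw $Z\sim P''$ and set every auxiliary to a new symbol. Generate $X_1,\dots,X_m$ from $Z$ through the true channel.

This defines auxiliaries for the true source. Their quantities $a,b_l,c_l$ are averages of divergences of the form used in Step 2, all of which lie in $[0,\log\alpha]$. So they differ from $\bar a,\bar b_l,\bar c_l$ by at most $\alpha\sigma\log\alpha$.

Substituting (8) and (9) into (5) and (6) gives
$$
r\le c_l+O(\sigma),\qquad\tfrac1n\log M_l\ge b_l-c_l+(r-a)^+-O(\sigma).
$$
Lemma 8 finishes the proof. ∎

## 5. Proof of Theorem 4

Put $N=M^d$ and $L=M^{d-2}$. Asymptotics refer to $M\to\infty$ with $d$ fixed. Let $Z$ be uniform on $[N]$ and let $X_l=f_l(Z)$, where $f_1,\dots,f_m:[N]\to\mathbb Z_M$ are independent uniformly random functions.

Call $f_l$ *balanced* if all its fibres have size $N/M$. The balanced type is the most likely of at most $(N+1)^M$ types. So all the $f_l$ are balanced with probability at least $(N+1)^{-mM}=e^{-o(N)}$. In that case (i) holds: take $K$ uniform on $\mathbb Z_M$ and independent of $Z$, and send $W_l=K+X_l$.

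It remains to show that (ii) fails with probability at most $e^{-N+o(N)}$.

**A jointly secure scheme yields a small cover.** Fix the $f_l$. Suppose a scheme has key size $M'\ge\sqrt M$, messages in $[L]$, and $\varepsilon+\delta\le1/2$. For each value of $W$, the encoder can maximally couple $K$ with a uniform key and output that key instead. So we may assume $\delta=0$ and $\varepsilon\le1/2$. Given $W$, receiver 1 has at most $M$ possible outputs, which forces $M'\le2M$.

Let $\beta_l(k,w_l)$ be the fraction of $x\in\mathbb Z_M$ with $g_l(x,w_l)=k$. Say that a transcript $w\in[L]^m$ *covers* $z$ if, for some $k$,
$$g_l(f_l(z),w_l)=k\quad\text{and}\quad\beta_l(k,w_l)\le4m/M'\qquad\text{for all }l.$$
Lemma 5 with $\lambda=4m$ gives $\mathbb P(G)\ge1/4$. Put $p(z)=\mathbb P(G|Z=z)$.

The event $G\cap\{Z=z,W=w\}$ is empty unless $w$ covers $z$. It also determines $K$, so by perfect secrecy its probability is at most $P_W(w)/M'$. Summing over $w$ gives
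$$P_W\{w:w\text{ covers }z\}\ge p(z)M'/N.$$
Thus $r=\lceil N/M'\rceil$ independent samples from $P_W$ cover $z$ with probability at least $1-e^{-p(z)}\ge p(z)/2$. Some $r$ transcripts therefore cover at least $N/8$ points.

**Random functions admit no such cover.** Now fix $M'\in[\sqrt M,2M]$, the decoders and $r$ transcripts, and let the $f_l$ be random. The events "$z$ is covered" are independent over $z$. Each has probability at most
$$rM'(4m/M')^m\le2N(4m)^mM^{-m/2}=2(4m)^mM^{-1/2}=:\eta .$$
Since $\eta\to0$, the probability that at least $N/8$ points are covered is at most $2^N\eta^{N/8}\le e^{-N}$ for large $M$.

There are at most $2M$ choices of $M'$. For each, there are at most $(2M)^{mML}L^{mr}$ choices of decoders and transcripts. Since $ML=N/M$ and $r\le2N/\sqrt M$, the total number of choices is $e^{o(N)}$.

By the union bound, (ii) fails with probability at most $e^{-N+o(N)}$. For large $M$ this is smaller than the probability that all the $f_l$ are balanced. So some source satisfies both (i) and (ii). ∎
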